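\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[top=25mm, bottom=30mm, left=30mm, right=30mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{\bf Theorem}[section]
\newtheorem{Lem}[Thm]{\bf Lemma}
\newtheorem{Pro}[Thm]{\bf Proposition}
\newtheorem{step}{\bf Step}
\newtheorem{ThmA}{\bf Theorem}
\renewcommand{\theThmA}{\Alph{ThmA}}
\newtheorem{CorA}[ThmA]{\bf Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
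\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\otm}{\otimes_{\rm min}}
\newcommand{\ota}{\otimes_{\rm alg}}

\title{\bf \Large A short proof of the normalizer dichotomy for continuous cores\\ of tensor products with free quantum group factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\G$ be a free quantum group. Isono proved a dichotomy for normalizers of amenable subalgebras in the continuous core of $L^\infty(\G)\ovt B$, and used it to rule out Cartan subalgebras in tensor products with arbitrary factors. We give a short proof of his theorem in its full generality. We place the core, with a normal conditional expectation, inside an ordinary tensor product $L^\infty(\G)\ovt\cB$, and we obtain weak compactness there from the multiplicative domain of one completely positive map. The proof also covers relatively amenable subalgebras and needs no assumption on the type of $B$.
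\end{abstract}

\section{Introduction}

A \textit{Cartan subalgebra} of a von Neumann algebra $M$ is a maximal abelian subalgebra $A$ which is \textit{with expectation}, that is, the range of a faithful normal conditional expectation, and whose normalizer $\cN_M(A)=\{u\in\cU(M)\mid uAu^*=A\}$ generates $M$. Free group actions on measure spaces produce such subalgebras, so their absence is an obstruction to a group measure space decomposition.

Voiculescu showed that free group factors have no Cartan subalgebras \cite{Vo95}. Ozawa and Popa found another proof, based on the \textit{weak compactness} of the action of a normalizer on an amenable subalgebra \cite{OP07}. Popa and Vaes made this method relative to an arbitrary tracial coefficient algebra \cite{PV11}, and combined it with bi-exactness \cite{PV12}. For type III factors, Houdayer and Ricard ran the argument of \cite{OP07} in the continuous core \cite{HR10}. Isono treated free quantum group factors in \cite{Is12,Is13}, and their tensor products with arbitrary factors in \cite{Is16}. Later work around these methods includes \cite{DP23,Di24,DV25,Is26}, but we know of no other proof of the main theorem of \cite{Is16}.

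The purpose of this article is to give a short proof of that theorem, in the following form. The terminology is recalled in Section \ref{sec-prelim}.

\begin{ThmA}\label{thmA}
Let $\G$ be a compact quantum group with Haar state $h$, such that $\widehat\G$ is bi-exact and weakly amenable with Cowling--Haagerup constant $1$. Let $B$ be a von Neumann algebra with a faithful normal state $\varphi_B$. Put $M:=L^\infty(\G)\ovt B$ and $\varphi:=h\otimes\varphi_B$, and consider the continuous cores $\tB:=C_{\varphi_B}(B)\subset\tM:=C_\varphi(M)$. Let $\Tr$ be a faithful normal semifinite trace on $\tM$ and $p\in\tM$ a nonzero projection with $\Tr(p)<\infty$.

If a von Neumann subalgebra $A\subset p\tM p$ is amenable, or only amenable relative to $\tB$, then at least one of the following holds.
\begin{itemize}
\item[$\rm(i)$] $A\preceq_{\tM}\tB$.
\item[$\rm(ii)$] $\cN_{p\tM p}(A)''$ is amenable relative to $\tB$.
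\end{itemize}
\end{ThmA}

This contains \cite[Theorem A]{Is16}, where it is assumed in addition that $B$ is a type $\rm III_1$ factor, that $A$ is amenable, that $\Tr$ is semifinite on $\tB$, and that the multipliers for weak amenability are central. For completeness we also derive the application \cite[Corollary B]{Is16}.

\begin{CorA}\label{corB}
Let $\G$ satisfy the assumptions of Theorem \ref{thmA}. If $N_1\subset L^\infty(\G)$ is a non-amenable subfactor with expectation and $B$ is a $\sigma$-finite factor, then $N_1\ovt B$ has no Cartan subalgebra.
\end{CorA}

Two observations make the proof short. Write $N=L^\infty(\G)$.

The first concerns the core. The natural approximation maps on $\tM$ have finite rank over $\tB$, while the argument of \cite{Is16} needs maps of finite rank over $B$. These are built there from operator valued weights, self-dual Hilbert modules and weak containment of bimodules, and one must then identify the standard form of an auxiliary crossed product. We use instead that the Haar state is almost periodic. If $\R$ is given the discrete topology, the crossed product of $\tM$ by the dual action splits as $N\ovt\cB$, and it has a \textit{normal} conditional expectation onto $\tM$ (Lemma \ref{lem-untwist}). So it suffices to treat an ordinary tensor product.

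The second concerns weak compactness. In \cite{OP07,PV11,Is16} one takes absolute values of certain functionals and proves their asymptotic invariance one normalizing unitary $u$ at a time, by passing to the algebra generated by $A$ and $u$. We take a limit of maps rather than of functionals. The limit is unital and completely positive, and all the relevant unitaries lie in its multiplicative domain. This gives an invariant state at once (Theorem \ref{thm-wc}).

The other ideas come from earlier work. The overall plan and the algebra $\cX$ of Section \ref{sec-wc} are modelled on \cite{OP07,PV11}. The use of bi-exactness in Theorem \ref{thm-tensor}, including the second appeal to weak amenability, is a condensed form of the argument in \cite{PV12,Is12,Is16}, which goes back to \cite{Oz03}. Passing from $\otm$ to $\ovt$ by a limit of finite rank complete contractions is a known device, see \cite[Section 3]{Di24} and compare \cite{AD95}. Lemma \ref{lem-untwist} is a variant of Connes's discrete decomposition \cite{Co74}, which was applied to quantum group factors in \cite{Is14}. It plays the role that the comultiplication plays in \cite[Section 3.1]{PV12}. No result of \cite{Is16} is used.

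\bigskip

Section \ref{sec-prelim} fixes notation and states the facts we quote. Section \ref{sec-wc} proves weak compactness in $N\ovt\cB$. Section \ref{sec-proof} proves the dichotomy for $N\ovt\cB$ and deduces Theorem \ref{thmA} and Corollary \ref{corB}.

\section{Preliminaries}\label{sec-prelim}

We abbreviate ``unital completely positive'' to u.c.p.\ and ``completely contractive'' to c.c. The opposite algebra of $M$ is $M^\circ$, and $\bar x:=(x^*)^\circ$. We often use that a state $\Omega$ with $\Omega(w)=1$ for a unitary $w$ satisfies $\Omega\circ\Ad w=\Omega$.

\subsection{Continuous cores and basic constructions}\label{sub-core}

Our reference is \cite{Ta01}. Let $(N,h)$ and $(B,\varphi_B)$ be von Neumann algebras with faithful normal states. Put $H:=L^2(N,h)$, with cyclic vector $\xi_h$, modular operator $\Delta$ and modular conjugation $J$. Let $e_h$ be the projection onto $\C\xi_h$. Since $\xi_h$ is cyclic, $N$ and $e_h$ generate $\B(H)$.

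Put $M:=N\ovt B$, $\varphi:=h\otimes\varphi_B$ and $L:=L^2(\R,L^2(B))$. The \textit{continuous core} $\tM=C_\varphi(M)$ is generated on $H\otimes L=L^2(\R,L^2(M))$ by
$$(\pi_\sigma(x)\zeta)(t)=\sigma^\varphi_{-t}(x)\zeta(t),\qquad(\lambda_s\zeta)(t)=\zeta(t-s)\qquad(x\in M,\ s\in\R).$$
It is $\sigma$-finite and semifinite, and this representation is standard. We usually identify $x$ with $\pi_\sigma(x)$. The core $\tB$ of $B$ acts on $L$ in the same way, and we identify it with $1\otimes\tB\subset\tM$. The slice map $h\otimes\id$ restricts to a faithful normal conditional expectation $E_{\tB}\colon\tM\to\tB$. Its Jones projection is $e:=e_h\otimes1$, so $exe=E_{\tB}(x)e$, and the \textit{basic construction} is
$$\cL:=\langle\tM,\tB\rangle=(\tM\cup\{e\})''.$$

\subsection{Bi-exactness and weak amenability}\label{sub-qg}

From now on $N=L^\infty(\G)$ for a compact quantum group $\G$ as in Theorem \ref{thmA}, $h$ is the Haar state, and $N_0:=C_{\rm red}(\G)$. We use only the following three properties.
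\begin{itemize}
\item[(P1)] The C$^*$-algebra $N_0$ is exact, and there is a u.c.p.\ map $\Theta\colon N_0\otm JN_0J\to\B(H)$ with $\Theta(a\otimes b)-ab\in\K(H)$ for $a\in N_0$ and $b\in JN_0J$.
\item[(P2)] There is a net of normal finite rank c.c.\ maps $\psi_j\colon N\to N_0$ converging to $\id_N$ point $\sigma$-weakly.
\item[(P3)] The spaces $N_\gamma:=\{a\in N\mid\sigma^h_t(a)=e^{i\gamma t}a\text{ for all }t\}$, $\gamma\in\R$, span a $\sigma$-weakly dense $*$-subalgebra of $N$.
\end{itemize}
Property (P1) is the definition of bi-exactness of $\widehat\G$ \cite[Definition 3.1]{Is13}. The maps in (P2) are the finitely supported multipliers in the definition of weak amenability with constant $1$. Property (P3) holds for every $\G$, because in suitable bases the matrix coefficients of irreducible corepresentations are eigenvectors of $\sigma^h$ \cite{Wo95}. Free orthogonal and free unitary quantum groups satisfy (P1) by \cite{Ve04,VV05,VV08} and (P2) by \cite{Fr12,DFY13}.

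For any von Neumann algebra $\cX$ we write $\Psi_j:=\psi_j\otimes\id$ on $N\ovt\cX$. These maps are normal and c.c., and they take values in $N_0\ota\cX$. Testing against product functionals shows that $\Psi_j\to\id$ point $\sigma$-weakly.

We use exactness in the following standard way.

\begin{Lem}\label{lem-exact}
Let $\cX\subset\B(\cH)$ be a von Neumann algebra and $\pi\colon\B(H)\to\cX'$ a u.c.p.\ map. Then $a\otimes X\mapsto\pi(a)X$ is c.c.\ on $N_0\otm\cX$.
\end{Lem}
\begin{proof}
By exactness, the inclusion $N_0\subset\B(H)$ is a point-norm limit of compositions $\beta\circ\alpha$ of completely positive contractions $\alpha\colon N_0\to\M_n$ and $\beta\colon\M_n\to\B(H)$ \cite[Theorem 3.9.1]{BO08}. The product of two completely positive contractions with commuting ranges is a completely positive contraction on the maximal tensor product \cite[Theorem 3.5.3]{BO08}. As $\M_n\otimes_{\max}\cX=\M_n\otm\cX$, each map $a\otimes X\mapsto\pi(\beta(\alpha(a)))X$ is c.c.\ on $N_0\otm\cX$, and so is the limit.
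\end{proof}

\subsection{Relative amenability and Popa's intertwining techniques}\label{sub-rel}

Let $p\in\tM$ be as in Theorem \ref{thmA} and put $\tau:=\Tr(p)^{-1}\Tr$ on $p\tM p$. A von Neumann subalgebra $Q\subset p\tM p$ is \textit{amenable relative to $\tB$} if the $\tau$-preserving conditional expectation $p\tM p\to Q$ extends to a conditional expectation $p\cL p\to Q$. By injectivity, this holds when $Q$ is amenable.

It also holds when $\tau$ extends to a state $\Omega$ on $p\cL p$ that is invariant under conjugation by a group of unitaries generating $Q$. Indeed, $\Omega$ is then $Q$-central by the Cauchy--Schwarz inequality, and $\tau(\Phi(T)x)=\Omega(Tx)$ for $x\in Q$ defines the required expectation $\Phi$, as in \cite[Theorem 2.1]{OP07}.

Let $P$ be a $\sigma$-finite von Neumann algebra, and let $A\subset pPp$ and $D\subset P$ be subalgebras with expectation. One writes $A\preceq_PD$ if there are projections $q\in A$ and $r\in D$, a nonzero partial isometry $v\in qPr$ and a unital normal $*$-homomorphism $\theta\colon qAq\to rDr$, whose range is with expectation, such that $av=v\theta(a)$ for all $a\in qAq$. We need two facts about this relation, which originates in \cite{Po03}.

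\begin{Thm}[{\cite[Theorem 4.3 and Lemma 4.9]{HI15}}]\label{thm-popa}
Fix a faithful normal conditional expectation $E_D\colon P\to D$.
\begin{itemize}
\item[$(1)$] If $A$ is finite and $A\not\preceq_PD$, there is a net $(a_i)_i$ in $\cU(A)$ such that $E_D(xa_iy)\to0$ $\sigma$-strongly for all $x,y\in P$.
\item[$(2)$] If $p=1$ and $A\preceq_PD$, then $D'\cap P\preceq_PA'\cap P$.
\end{itemize}
\end{Thm}

\section{Weakly compact actions}\label{sec-wc}

\subsection{The setting}\label{sub-setting}

Let $\cB$ be an arbitrary von Neumann algebra and put
$$\cM:=N\ovt\cB\ \subset\ \cC:=\B(H)\ovt\cB.$$
Let $p\in\cM$ be a projection and $A\subset p\cM p$ a von Neumann subalgebra with a faithful normal tracial state $\tau$. We assume that there is a u.c.p.\ map $\Phi\colon\cC\to A$ which is the identity on $A$ and normal on $\cM$. Put $E:=\Phi|_{\cM}$, $\phi:=\tau\circ E$ and
$$\cG:=\{u\in\cU(\cM)\mid uAu^*=A,\ \phi\circ\Ad u=\phi\}.$$
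Since $\Phi$ is $A$-bimodular and $\Phi(1-p)=0$, the unitary $\tilde a:=a+1-p$ belongs to $\cG$ for every $a\in\cU(A)$. Every $u\in\cG$ preserves $\tau=\phi|_A$, and $E(x)$ is determined by $\tau(E(x)a)=\phi(xa)$ for $a\in A$. Hence
\begin{equation}\label{eq-equiv}
E(uxu^*)=uE(x)u^*\qquad(u\in\cG,\ x\in\cM).
\end{equation}

\subsection{An invariant state from a multiplicative domain}

The next theorem is our form of weak compactness relative to $\cB$.

\begin{Thm}\label{thm-wc}
There are a von Neumann algebra $\cX$, unital $*$-homomorphisms $\pi\colon\cB\to\cX$ and $\theta\colon\cM^\circ\to\cX$ with commuting ranges and with $\pi$ normal, and a state $\omega$ on $N\ovt\cX$ with the following properties. Putting
$$\rho:=\id\otimes\pi\colon\cC\to\B(H)\ovt\cX,\qquad w_u:=\rho(u)(1\otimes\theta(\bar u))\in N\ovt\cX\quad(u\in\cG),$$
we have
\begin{itemize}
\item[$\rm(i)$] $\omega(\rho(x))=\phi(x)$ for $x\in\cM$;
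\item[$\rm(ii)$] $\omega(w_{\tilde a})=1$ for $a\in\cU(A)$;
\item[$\rm(iii)$] $\omega\circ\Ad w_u=\omega$ for $u\in\cG$.
\end{itemize}
\end{Thm}
\begin{proof}
The left and right actions of $A$ on $L^2(A,\tau)$ commute, so
$$\mu(T\otimes y^\circ):=\tau(\Phi(T)E(y))$$
defines a state on $\cC\otimes_{\max}\cM^\circ$. Let $\xi$ be its GNS vector and $\cH$ the closure of $(\cM\ota\cM^\circ)\xi$. Compressing the GNS representation to $\cH$ gives a u.c.p.\ map $\pi\colon\cC\to\B(\cH)$ and a representation $\theta\colon\cM^\circ\to\B(\cH)$ with commuting ranges. The restriction $\pi|_{\cM}$ is a representation. It is normal, because its coefficients on a total set of vectors have the form $x\mapsto\tau(E(x_1xx_2)E(y))$. Put
$$\cX:=\bigl(\pi(1\otimes\cB)\cup\theta(\cM^\circ)\bigr)''\ \subset\ \cR:=\bigl(\pi(\cM)\cup\theta(\cM^\circ)\bigr)''.$$
The homomorphism $\cB\to\cX$ in the statement is $b\mapsto\pi(1\otimes b)$.

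Since $\cH$ reduces $\cM\ota\cM^\circ$, we have $\pi(\B(H)\otimes1)\subset\cX'$. By Lemma \ref{lem-exact}, the map $m\colon N_0\otm\cX\to\cR$ given by $m(a\otimes X)=\pi(a\otimes1)X$ is c.c. Let
$$\cE\colon N\ovt\cX\to\cR$$
be a point $\sigma$-weak cluster point of the c.c.\ maps $m\circ\Psi_j$. For $x,y\in\cM$, the map $m\circ\Psi_j$ sends $\rho(x)(1\otimes\theta(y^\circ))$ to $\pi(\Psi_j(x))\theta(y^\circ)$. As $\pi$ is normal on $\cM$, we get
\begin{equation}\label{eq-E}
\cE\bigl(\rho(x)(1\otimes\theta(y^\circ))\bigr)=\pi(x)\theta(y^\circ).
\end{equation}
In particular $\cE$ is unital and c.c., hence u.c.p. Define $\omega:=\langle\cE(\,\cdot\,)\xi,\xi\rangle$. By \eqref{eq-E} we have $\omega(\rho(x))=\tau(E(x))$ and $\omega(w_{\tilde a})=\tau(aa^*)=1$. This proves (i) and (ii).

Let $u\in\cG$. By \eqref{eq-E}, $\cE$ sends the unitary $w_u$ to the unitary $W_u:=\pi(u)\theta(\bar u)$. Thus $w_u$ lies in the multiplicative domain of $\cE$, and $\cE\circ\Ad w_u=\Ad W_u\circ\cE$. By \eqref{eq-equiv}, for $x,y\in\cM$,
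$$\langle W_u\pi(x)\theta(y^\circ)W_u^*\xi,\xi\rangle=\tau\bigl(E(uxu^*)E(uyu^*)\bigr)=\tau(E(x)E(y))=\langle\pi(x)\theta(y^\circ)\xi,\xi\rangle.$$
By normality, the vector state of $\xi$ is $\Ad W_u$-invariant on all of $\cR$. Since $\cE$ takes values in $\cR$, (iii) follows.
\end{proof}

\subsection{Passing to the standard form}

The following lemma is well known, see for instance the proof of \cite[Theorem 2.1]{OP07}.

\begin{Lem}\label{lem-standard}
Let $\cP\subset\B(\cH)$ be a von Neumann algebra in standard form, with conjugation $\cJ$. Let $\omega$ be a state on $\cP$ and $S\subset\cU(\cP)$ a set such that $\omega\circ\Ad w=\omega$ for $w\in S$. Then there is a state $\Omega$ on $\B(\cH)$ with
$$\Omega(x)=\Omega(\cJ x^*\cJ)=\omega(x)\quad(x\in\cP),\qquad\Omega(w\cJ w\cJ)=1\quad(w\in S).$$
\end{Lem}
\begin{proof}
Take normal states $\omega_i\to\omega$ in the weak$^*$ topology. Then $\omega_i\circ\Ad w-\omega_i\to0$ weakly in $\cP_*$ for $w\in S$. After passing to convex combinations, we may assume that this holds in norm. Let $\xi_i=\cJ\xi_i$ be the vector in the positive cone representing $\omega_i$. The vector $w\cJ w\cJ\xi_i$ lies in the cone and represents $\omega_i\circ\Ad w^*$. So the Powers--St\o rmer inequality \cite[Theorem IX.1.2]{Ta01} gives $\|w\cJ w\cJ\xi_i-\xi_i\|^2\le\|\omega_i\circ\Ad w^*-\omega_i\|\to0$. Let $\Omega$ be a cluster point of the vector states of the $\xi_i$.
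\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{sec-proof}

\subsection{The case of a tensor product}

\begin{Thm}\label{thm-tensor}
In the setting of Subsection \ref{sub-setting}, suppose that there is a net $(a_i)_i$ in $\cU(A)$ such that
\begin{equation}\label{eq-escape}
(k\otimes1)a_i\to0\quad\text{strongly, for every rank one operator }k\in\B(H).
\end{equation}
Then $\phi$ extends to a state on $\cC$ which is invariant under $\Ad u$ for all $u\in\cG$.
\end{Thm}
\begin{proof}
Take $\cX$, $\rho$, $\theta$ and $\omega$ from Theorem \ref{thm-wc}, and represent $\cX$ standardly on a Hilbert space $K$. Then $N\ovt\cX$ is standard on $H\otimes K$, with conjugation $\cJ=J\otimes J_{\cX}$. For $v\in N\ovt\cX$ write $v':=\cJ v\cJ\in N'\ovt\cX'$. Let $\Omega$ be the state on $\B(H\otimes K)$ given by Lemma \ref{lem-standard} for $S=\{w_u\mid u\in\cG\}$. Since $1\otimes\theta(\cM^\circ)$ commutes with $\rho(\cC)$, we have
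\begin{equation}\label{eq-conj}
w_u\rho(T)w_u^*=\rho(uTu^*)\qquad(u\in\cG,\ T\in\cC).
\end{equation}

\begin{step}
The state $\Omega$ vanishes on $\K(H)\ota\B(K)$.
\end{step}

Put $\Omega_0:=\Omega\circ\rho$, a state on $\cC$ extending $\phi$. By the Cauchy--Schwarz inequality, it suffices to show that $\Omega_0(f)=0$ when $f=k\otimes1$ and $k$ is a rank one projection. Put $f_i:=a_i^*fa_i$. Theorem \ref{thm-wc}(ii) and \eqref{eq-conj} show that $\Omega_0$ is $\Ad\tilde a$-invariant for $a\in\cU(A)$. As $\Omega_0(p)=1$, we get $\Omega_0(f_i)=\Omega_0(f)$ for all $i$.

Fix an index $l$. We can write $fa_ia_l^*f=f(1\otimes b_i)$ with contractions $b_i\in\cB$, and $b_i\to0$ strongly by \eqref{eq-escape}. Since $\phi$ is normal,
$$|\Omega_0(f_if_l)|=|\Omega_0(a_i^*f(1\otimes b_i)a_l)|\le\phi\bigl(a_l^*(1\otimes b_i^*b_i)a_l\bigr)^{1/2}\to0 .$$
Regard $(f_i)_i$ as a bounded net in the GNS space of $\Omega_0$, and let $\eta$ be a weak cluster point. Then $\eta$ is orthogonal to every $f_l$ and lies in their closed span, so $\eta=0$. Hence $\Omega_0(f)=\langle\eta,1\rangle=0$.

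\medskip

Let $\cW$ be the set of unitaries $\rho(x)(1\otimes\theta(y^\circ))$ with $x,y\in\cU(\cM)$. We use leg numbering on $H\otimes H\otimes K$.

\begin{step}
There is a state $\widetilde\Omega$ on $\B(H\otimes H\otimes K)$ with $\widetilde\Omega(v_{13}w'_{23})=\Omega(vw')$ for all $v,w\in\cW$.
\end{step}

Put $\psi_j':=J\psi_j(J\,\cdot\,J)J\colon N'\to JN_0J$. Then
$$\Omega_j:=\Omega\circ(\Theta\otimes\id)\circ(\psi_j\otimes\psi_j'\otimes\id)$$
is a functional of norm at most $1$ on $N\ovt N'\ovt\B(K)$. For $v,w\in\cW$ put $v_j:=\Psi_j(v)$ and $w_j:=\Psi_j(w)$, which are contractions in $N_0\ota\cX$. The map $\psi_j\otimes\psi_j'\otimes\id$ sends $v_{13}w'_{23}$ to $(v_j)_{13}(w_j')_{23}$, as one sees on elementary tensors and then by normality. By (P1), $\Theta\otimes\id$ sends this element to $v_jw_j'$ modulo $\K(H)\ota\B(K)$. So Step 1 gives
$$\Omega_j(v_{13}w'_{23})=\Omega(v_jw_j').$$

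Write $\|z\|_\omega:=\omega(z^*z)^{1/2}$. If $v=\rho(x)(1\otimes\theta(y^\circ))$, then $v^*v_j=\rho(x^*\Psi_j(x))$, and therefore
$$\|v_j-v\|_\omega^2\le2-2\,\mathrm{Re}\,\phi(x^*\Psi_j(x))\to0.$$
The same holds for $w$. Now $v_jw_j'-vw'=v_j(w_j-w)'+w'(v_j-v)$, and $\Omega$ agrees with $\omega$ on both $z^*z$ and $(z^*z)'$. The Cauchy--Schwarz inequality yields
$$|\Omega(v_jw_j')-\Omega(vw')|\le\|w_j-w\|_\omega+\|v_j-v\|_\omega\to0.$$
Let $\widetilde\Omega$ be a norm preserving extension to $\B(H\otimes H\otimes K)$ of a weak$^*$ cluster point of $(\Omega_j)_j$. It satisfies the required formula. It is a state, because $\|\widetilde\Omega\|\le1$ and $\widetilde\Omega(1)=1$.

\begin{step}
The state $T\mapsto\widetilde\Omega(\rho(T)_{13})$ on $\cC$ has the required properties.
\end{step}

Step 2 with $w=1$ shows that this state equals $\phi$ on $\cU(\cM)$, and hence on $\cM$. For $u\in\cG$, the unitary $V_u:=(w_u)_{13}(w_u')_{23}$ satisfies $\widetilde\Omega(V_u)=\Omega(w_uw_u')=1$. Thus $\widetilde\Omega$ is $\Ad V_u$-invariant. Finally, $(w_u')_{23}\in\C1\ovt N'\ovt\cX'$ commutes with $\rho(\cC)_{13}\subset\B(H)\ovt\C1\ovt\cX$. So $V_u\rho(T)_{13}V_u^*=\rho(uTu^*)_{13}$ by \eqref{eq-conj}.
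\end{proof}

\subsection{Embedding the core in a tensor product}

We return to the notation $\tB\subset\tM\subset\cL\subset\B(H\otimes L)$ of Subsection \ref{sub-core}.

\begin{Lem}\label{lem-untwist}
There are a von Neumann algebra $\cB$, unitaries $v_\gamma\in\cB$ $(\gamma\in\R)$, a unital normal $*$-homomorphism $\iota\colon\cL\to\B(H)\ovt\cB$ and a normal u.c.p.\ map $F\colon\B(H)\ovt\cB\to\cL$ such that
\begin{itemize}
\item[$\rm(i)$] $F\circ\iota=\id_{\cL}$;
\item[$\rm(ii)$] $\iota(\tM)\subset N\ovt\cB$ and $F(N\ovt\cB)\subset\tM$;
\item[$\rm(iii)$] $\iota(e)=e_h\otimes1$, and $\iota(\pi_\sigma(a))=a\otimes v_\gamma$ for $a\in N_\gamma$.
\end{itemize}
\end{Lem}
\begin{proof}
Let $m_\gamma\in\B(L)$ be multiplication by the function $t\mapsto e^{-i\gamma t}$, so that $\pi_\sigma(a)=a\otimes m_\gamma$ for $a\in N_\gamma$. Let $s_\gamma$ be translation by $\gamma$ on $\ell^2(\R)$, where $\R$ is discrete. Put
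$$v_\gamma:=m_\gamma\otimes s_\gamma,\qquad\cB:=\bigl((\tB\otimes1)\cup\{v_\gamma\mid\gamma\in\R\}\bigr)''\subset\B(L\otimes\ell^2(\R)).$$
Let $P_\beta$ be the projection of $H$ onto the eigenspace of $\Delta$ for the eigenvalue $\exp(\beta)$. We have $\sum_\beta P_\beta=1$ by (P3), and $aP_\beta=P_{\beta+\gamma}a$ for $a\in N_\gamma$. Hence
$$U:=\sum_{\beta\in\R}P_\beta\otimes1\otimes s_\beta$$
is a unitary on $H\otimes L\otimes\ell^2(\R)$, and $U(a\otimes1\otimes1)U^*=a\otimes1\otimes s_\gamma$ for $a\in N_\gamma$. It commutes with $1\otimes\B(L)\otimes1$, with $e_h\otimes1\otimes1$ and with each $1\otimes v_\gamma$.

Define $\iota(T):=U(T\otimes1)U^*$ for $T\in\cL$. Then (iii) holds, and $\iota(y)=1\otimes y\otimes1$ for $y\in\tB$. By (P3), $\iota(\tM)$ and the unitaries $1\otimes v_\gamma$ generate $N\ovt\cB$. Adding $\iota(e)$, we see that $\iota(\cL)$ and these unitaries generate $\B(H)\ovt\cB$.

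The automorphism $\Ad(1\otimes v_\gamma)$ fixes $\iota(M)$ pointwise, fixes $\iota(e)$, and multiplies $\iota(\lambda_s)$ by $e^{-i\gamma s}$. So it preserves $\iota(\tM)$ and $\iota(\cL)$. Consequently, the elements $\iota(T)(1\otimes v_\gamma)$ span a $\sigma$-weakly dense subspace of $\B(H)\ovt\cB$ when $T$ runs over $\cL$, and of $N\ovt\cB$ when $T$ runs over $\tM$.

Let $F(Y)$ be the compression of $U^*YU$ to $H\otimes L\otimes\delta_0=H\otimes L$. This is a normal u.c.p.\ map. It sends $\iota(T)(1\otimes v_\gamma)$ to $T$ if $\gamma=0$, and to $0$ otherwise. Therefore $F$ takes values in $\cL$, and (i) and (ii) hold.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}

Let $(x_i)_i$ be a bounded net in $\tM$. We have $ebx_ice=E_{\tB}(bx_ic)e$, and the ranges of the operators $ce$, $c\in N$, are total in $H\otimes L$. So if $E_{\tB}(bx_ic)\to0$ strongly for all $b,c\in N$, then
\begin{equation}\label{eq-null}
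ebx_i\to0\quad\text{strongly, for all }b\in N.
\end{equation}

\begin{Pro}\label{pro-core}
Let $p$ be as in Theorem \ref{thmA} and let $A\subset p\tM p$ be amenable relative to $\tB$. If some net $(x_i)_i$ in $\cU(A)$ satisfies \eqref{eq-null}, then $\cN_{p\tM p}(A)''$ is amenable relative to $\tB$.
\end{Pro}
\begin{proof}
Take $\cB$, $\iota$ and $F$ from Lemma \ref{lem-untwist}, and identify $\cL$ with $\iota(\cL)\subset\cC=\B(H)\ovt\cB$. Then $F$ is a normal conditional expectation onto $\cL$ which maps $\cM=N\ovt\cB$ onto $\tM$. Let $\Phi_0\colon p\cL p\to A$ be a conditional expectation extending the $\tau$-preserving one on $p\tM p$, and put $\Phi(T):=\Phi_0(pF(T)p)$. This map is the identity on $A$ and is normal on $\cM$. So we are in the setting of Subsection \ref{sub-setting}, with
$$\phi(x)=\tau(pF(x)p)\qquad(x\in\cM).$$
Since $F$ is $\tM$-bimodular and $\tau$ is a trace, $u+1-p\in\cG$ for every $u\in\cN_{p\tM p}(A)$.

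For $b\in N_\gamma$, Lemma \ref{lem-untwist}(iii) and \eqref{eq-null} give
$$(e_hb\otimes1)\iota(x_i)=(1\otimes v_\gamma^*)\iota(ebx_i)\to0\quad\text{strongly}.$$
By (P3), the operators $e_hb$ with $b\in\bigcup_\gamma N_\gamma$ generate $\K(H)$ as a norm closed left ideal of $\B(H)$. Thus \eqref{eq-escape} holds. The state given by Theorem \ref{thm-tensor} restricts to a state on $p\cL p$ which extends $\tau$ and is invariant under $\cN_{p\tM p}(A)$. By Subsection \ref{sub-rel}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
If $A\not\preceq_{\tM}\tB$, then Theorem \ref{thm-popa}(1) provides a net in $\cU(A)$ satisfying \eqref{eq-null}. Proposition \ref{pro-core} gives (ii).
\end{proof}

\subsection{Proof of Corollary \ref{corB}}

As in \cite{HR10,Is16}, we pass to the core of the Cartan inclusion.

\begin{proof}[Proof of Corollary \ref{corB}]
Fix a faithful normal state $\varphi_B$ on $B$, and suppose that $A$ is a Cartan subalgebra of $M_1:=N_1\ovt B\subset M$. If $A\preceq_{M_1}B$, then $N_1\preceq_{M_1}A$ by Theorem \ref{thm-popa}(2). This would make a nonzero corner of the factor $N_1$ abelian, which is impossible. So there is a net $(a_i)_i$ in $\cU(A)$ with $(f\otimes\id)(a_i)\to0$ $\sigma$-strongly for all $f=h(b\,\cdot\,c)$ with $b,c\in N_1$. By norm density this holds for all $f\in(N_1)_*$, and in particular for the restrictions of $h(b\,\cdot\,c)$ with $b,c\in N$. Hence $(a_i)_i$ satisfies \eqref{eq-null}.

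Let $\psi$ be the composition of faithful normal conditional expectations $M\to M_1\to A$ with a faithful normal state on $A$. The Connes cocycle identifies $C_\psi(M)$ with $\tM$, fixing $M$ and preserving the canonical traces \cite[Theorem XII.6.10]{Ta01}. This gives inclusions
$$\tA:=A\ovt L\R\ \subset\ \tM_1:=C_\psi(M_1)\ \subset\ \tM.$$
Choose projections $p_n\in\tA$ of finite trace increasing to $1$. By \cite[Propositions 2.6 and 2.7]{HR10}, $\tA$ is a Cartan subalgebra of $\tM_1$, and the normalizer of $\tA p_n$ in $p_n\tM_1p_n$ generates $p_n\tM_1p_n$.

The algebra $\tA p_n$ is abelian, and its unitaries $a_ip_n$ satisfy \eqref{eq-null}. Proposition \ref{pro-core}, followed by a trace preserving expectation, gives a conditional expectation $E_n\colon p_n\cL p_n\to p_n\tM_1p_n$. A point $\sigma$-weak cluster point of the maps $T\mapsto E_n(p_nTp_n)$ is a conditional expectation $\cL\to\tM_1$. Averaging the dual action over an invariant mean gives a conditional expectation $\tM_1\to M_1$. Composing these with $\id\otimes\varphi_B$, we obtain a conditional expectation $\cL\to N_1$.

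Finally, the formula $(\pi_\sigma(T)\zeta)(t)=(\Delta^{-it}T\Delta^{it}\otimes1)\zeta(t)$ extends $\pi_\sigma|_N$ to a normal representation of $\B(H)$ which sends $e_h$ to $e$. Its range lies in $\cL$, because $N$ and $e_h$ generate $\B(H)$. So there is a conditional expectation from $\B(H)$ onto $N_1$, and $N_1$ is amenable. This is a contradiction.
\end{proof}

{\small
\begin{thebibliography}{DFY13}

\bibitem[AD95]{AD95} C. Anantharaman-Delaroche, \textit{Amenable correspondences and approximation properties for von Neumann algebras}. Pacific J. Math. {\bf 171} (1995), 309--341.

\bibitem[BO08]{BO08} N. P. Brown and N. Ozawa, \textit{C$^*$-algebras and finite-dimensional approximations}. Grad. Stud. Math. 88, Amer. Math. Soc., 2008.

\bibitem[Co74]{Co74} A. Connes, \textit{Almost periodic states and factors of type $\rm III_1$}. J. Funct. Anal. {\bf 16} (1974), 415--445.

\bibitem[DFY13]{DFY13} K. De Commer, A. Freslon and M. Yamashita, \textit{CCAP for universal discrete quantum groups}. Comm. Math. Phys. {\bf 331} (2014), 677--701.

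\bibitem[Di24]{Di24} C. Ding, \textit{A unique Cartan subalgebra result for Bernoulli actions of weakly amenable groups}. arXiv:2404.08182.

\bibitem[DP23]{DP23} C. Ding and J. Peterson, \textit{Biexact von Neumann algebras}. arXiv:2309.10161.

\bibitem[DV25]{DV25} D. Drimbe and S. Vaes, \textit{W$^*$-correlations of $\rm II_1$ factors and rigidity of tensor products and graph products}. arXiv:2507.04691.

\bibitem[Fr12]{Fr12} A. Freslon, \textit{Examples of weakly amenable discrete quantum groups}. J. Funct. Anal. {\bf 265} (2013), 2164--2187.

\bibitem[HI15]{HI15} C. Houdayer and Y. Isono, \textit{Unique prime factorization and bicentralizer problem for a class of type III factors}. Adv. Math. {\bf 305} (2017), 402--455.

\bibitem[HR10]{HR10} C. Houdayer and \'E. Ricard, \textit{Approximation properties and absence of Cartan subalgebra for free Araki--Woods factors}. Adv. Math. {\bf 228} (2011), 764--802.

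\bibitem[Is12]{Is12} Y. Isono, \textit{Examples of factors which have no Cartan subalgebras}. Trans. Amer. Math. Soc. {\bf 367} (2015), 7917--7937.

\bibitem[Is13]{Is13} Y. Isono, \textit{On bi-exactness of discrete quantum groups}. Int. Math. Res. Not. (2015), 3619--3650.

\bibitem[Is14]{Is14} Y. Isono, \textit{Some prime factorization results for free quantum group factors}. J. Reine Angew. Math. {\bf 722} (2017), 215--250.

\bibitem[Is16]{Is16} Y. Isono, \textit{Cartan subalgebras of tensor products of free quantum group factors with arbitrary factors}. Anal. PDE {\bf 12} (2019), 1295--1324. arXiv:1607.02847.

\bibitem[Is26]{Is26} Y. Isono, \textit{A boundary approach to rigidity of $q$-Araki--Woods factors}. arXiv:2610.27520.

\bibitem[Oz03]{Oz03} N. Ozawa, \textit{Solid von Neumann algebras}. Acta Math. {\bf 192} (2004), 111--117.

\bibitem[OP07]{OP07} N. Ozawa and S. Popa, \textit{On a class of $\rm II_1$ factors with at most one Cartan subalgebra}. Ann. of Math. {\bf 172} (2010), 713--749.

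\bibitem[Po03]{Po03} S. Popa, \textit{Strong rigidity of $\rm II_1$ factors arising from malleable actions of w-rigid groups, I}. Invent. Math. {\bf 165} (2006), 369--408.

\bibitem[PV11]{PV11} S. Popa and S. Vaes, \textit{Unique Cartan decomposition for $\rm II_1$ factors arising from arbitrary actions of free groups}. Acta Math. {\bf 212} (2014), 141--198.

\bibitem[PV12]{PV12} S. Popa and S. Vaes, \textit{Unique Cartan decomposition for $\rm II_1$ factors arising from arbitrary actions of hyperbolic groups}. J. Reine Angew. Math. {\bf 694} (2014), 215--239.

\bibitem[Ta01]{Ta01} M. Takesaki, \textit{Theory of operator algebras II}. Encyclopaedia Math. Sci. 125, Springer, 2003.

\bibitem[VV08]{VV08} S. Vaes and N. Vander Vennet, \textit{Poisson boundary of the discrete quantum group $\widehat{A_u(F)}$}. Compos. Math. {\bf 146} (2010), 1073--1095.

\bibitem[VV05]{VV05} S. Vaes and R. Vergnioux, \textit{The boundary of universal discrete quantum groups, exactness, and factoriality}. Duke Math. J. {\bf 140} (2007), 35--84.

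\bibitem[Ve04]{Ve04} R. Vergnioux, \textit{Orientation of quantum Cayley trees and applications}. J. Reine Angew. Math. {\bf 580} (2005), 101--138.

\bibitem[Vo95]{Vo95} D. Voiculescu, \textit{The analogues of entropy and of Fisher's information measure in free probability theory III}. Geom. Funct. Anal. {\bf 6} (1996), 172--199.

\bibitem[Wo95]{Wo95} S. L. Woronowicz, \textit{Compact quantum groups}. In: Sym\'etries quantiques (Les Houches, 1995), North-Holland, 1998, 845--884.

\end{thebibliography}
}
\end{document}
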